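\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Optimal Performance Bounds for Classical Shadows\\
Under Single-Qubit Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many copies of a quantum state are needed to
predict expectation values when the qubits are measured one at a time and
the observables are revealed only afterwards. For $M$ bounded observables on
$k$ qubits each, the classical shadow bounds of Huang, Kueng and Preskill are
of order $4^k\log M$ from above and $3^k\log M$ from below. The gap cannot be
closed by a better analysis of the standard estimator. Its noise contains a
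signal-dependent term, caused by the constant offset in every physical
measurement, and this term compounds from one qubit to the next. In this
paper, we measure each qubit along one of the six axes of an icosahedron and
construct an explicit unbiased estimator that cancels the signal-dependent
term exactly. We show that its variance is at most $(3/2)^k\tr(O^2)$ for
every $k$-qubit observable $O$ and every state, and that no scheme of this
kind has a smaller constant. It follows that
$\Theta(3^k\log(M/\delta)/\varepsilon^2)$ copies are necessary and sufficient
for accuracy $\varepsilon$ and confidence $1-\delta$. For the fidelity with
an $n$-qubit pure state chosen after nonadaptive measurements, the answer is
$\Theta((3/2)^n\log(1/\delta)/\varepsilon^2)$. Surprisingly, uniformly random
Pauli measurements miss the variance bound by an exponential factor,
whichever unbiased estimator is used.
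\end{abstract}

\section{Introduction}
\label{sec:intro}

The premise of classical shadow estimation is that one record of randomized
measurements, taken before any question has been asked, can later be used to
predict many properties of a quantum state \cite{HKP}. The version that is
easiest to implement measures each qubit along a random axis and needs no
entangling gates. Although it is widely used \cite{toolbox}, its worst-case
cost has been known only up to an exponential factor. To predict $M$ bounded
observables, each acting on $k$ qubits, $O(4^k\log M)$ copies suffice at fixed
accuracy and $\Omega(3^k\log M)$ are necessary \cite{HKP}. To our knowledge,
the correct base of the exponential has remained open, both for this problem
and for the prediction of fidelities.

The observation model is as follows. Let $\rho$ be a state of $n$ qubits and
let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. If qubit $i$
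is measured along the unit vector $u^{(i)}\in\R^3$, the outcome
$s\in\{\pm1\}^n$ has probability
\begin{equation}
p(s\mid u,\rho)=\tr\left[\rho\bigotimes_{i=1}^n
\frac{I+s_i\,u^{(i)}\cdot\sigma}{2}\right].
\label{eq:model}
\end{equation}
Our estimator uses only data of this form. Our lower bounds apply to a larger
class of schemes, which measure one copy at a time and are:
\begin{itemize}
\item {\bf Separable:} every element of every positive operator-valued
measure (POVM) used is a nonnegative combination of projectors onto products
of single-qubit vectors. This allows the measurement of a qubit to depend on
outcomes from other qubits of the same copy.
\item {\bf Oblivious:} the measurements do not depend on the observables to
be predicted. The classical processing of the outcomes may depend on them
arbitrarily.
\end{itemize}

\subsection{Surprising main result}

The contributions of this paper are to:
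\begin{itemize}
\item construct an unbiased estimator of $\tr(O\rho)$ that processes the
qubits in turn and subtracts a computed offset from each outcome;
\item prove a variance bound, valid for all states and observables, whose
constant is exactly optimal;
\item determine the required number of copies up to an absolute constant;
\item derive an oracle inequality for penalized-likelihood estimation of the
state from the same data; and
\item show that neither the standard estimator nor the standard Pauli
measurements can attain the variance bound.
\end{itemize}
In particular, for $M$ observables on $k$ qubits each, with operator norm at
most $1$ and $\tr(O^2)\le B$, the best nonadaptive scheme has
\[
\text{number of copies}\ \asymp\
\left(\frac32\right)^{k}\frac{B\log(M/\delta)}{\varepsilon^2}.
\]
Taking $B=2^k$ shows that the correct base for local observables is $3$.
Taking $B=1$ and $k=n$ shows that the correct base for fidelities is $3/2$.

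It may seem surprising that the choice of axes matters. The variance of the
standard estimator depends only on the second moments of the random axis, so
it is the same for the three Pauli axes as for a uniformly random one.
However, that variance contains a term which is linear in the unknown state,
and an unfavorable state makes this term positive at every qubit. With a
richer set of axes there are enough functions of the axis alone, with mean
zero, to cancel it. The cancellation adds noise in proportion to the part of
the observable that acts trivially on the qubit being processed. That part is
the cheapest one to estimate, so the worst case is unaffected.

\subsection{Relation to previous performance bounds}

Our starting point is an idea of Raginsky, Willett, Harmany and Marcia
\cite{RWHM} from photon-limited compressed sensing. They write a physically
realizable sensing matrix as a signed informative part plus a constant (DC)
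offset forced by positivity, and they show that the offset governs the noise.
They then combine a lower isometry with the penalized-likelihood inequality of
Li and Barron \cite{LB}. Each factor in \eqref{eq:model} splits in the same
way. We use this splitting to find and remove the signal-dependent noise, we
use a flat background to hide the signal in the lower bound, and we follow
their argument to obtain the oracle inequality.

The closest earlier work is \cite{HKP}. Besides the two bounds quoted above,
it proves the variance bound $3^k$ for Pauli strings. For a general observable,
the standard estimator is known to have variance at most $2^k\tr(O^2)$
\cite{HKP,Elben}. The smaller value $(3/2)^k\tr(O^2)$ is easy to obtain for
the maximally mixed state, or equivalently on average over states (see, e.g.,
\cite{Bu}); the difficulty is to obtain it for every state. Uniformly random
axes were used with the standard estimator in \cite{Paini}.

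It is also known that an overcomplete measurement admits many unbiased
estimators, and that the best one depends on the state \cite{DP,Innocenti}.
Zhu \cite{Zhu} studied this effect for a qubit, including measurements built
from Platonic solids. Numerical optimization of the estimator can reduce the
variance of classical shadows considerably \cite{Fischer,Malmi,Caprotti}. Our
correction term is a control variate of this kind. What is new is the
sequential, state-independent rule for choosing it and the resulting
worst-case guarantee.

For a pure target known in advance, direct fidelity estimation \cite{FL,dSLP}
uses $O(2^n/\varepsilon^2)$ copies. Acharya, Dharmavarapu, Liu and Yu
\cite{ADLY} recently showed that a number of Pauli basis measurements
sublinear in $2^n$ suffices. Our bounds give $O(2^{0.585n}/\varepsilon^2)$
copies with six axes and $O(2^{0.772n}/\varepsilon^2)$ with the Pauli axes, in
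both cases without knowledge of the target at measurement time. Certification,
which only asks whether the fidelity is very close to one, is a different
task. It can be done with polynomially many copies by adaptive single-qubit
measurements tailored to the target \cite{GHO}.

\subsection{Organization of the paper}

Section~\ref{sec:problem} states the problem and constructs the measurement
and the estimator. Section~\ref{sec:bounds} gives the variance bound, the
optimal number of copies and the oracle inequality.
Section~\ref{sec:comparison} compares these results with what the standard
estimator and the Pauli axes can achieve. All proofs are in the appendices.

\section{Problem formulation and proposed approach}
\label{sec:problem}

We measure $N$ copies of an unknown $n$-qubit state $\rho$. Afterwards we are
given Hermitian operators $O_1,\ldots,O_M$, each acting on a specified set of
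$k$ qubits and satisfying
\begin{equation}
\|O_i\|_\infty\le1,\qquad \|O_i\|_2^2=\tr(O_i^2)\le B,
\label{eq:class}
\end{equation}
where $1\le B\le2^k$. Here $\|\cdot\|_\infty$ is the operator norm, and the
Hilbert--Schmidt norm $\|\cdot\|_2$ is computed on the $k$ qubits concerned.
A scheme \emph{succeeds} if, for every $\rho$ and every such list, its
estimates of all the numbers $\tr(O_i\rho)$ are within $\varepsilon$ of the
truth with probability at least $1-\delta$. Schemes may be randomized. A
scheme is \emph{nonadaptive} if the POVM applied to a copy does not depend on
outcomes from other copies. Logarithms are natural.

\subsection{Construction and properties of the measurement}

For each qubit of each copy we draw an independent axis $u$ from a
distribution $\nu$ on the unit sphere of $\R^3$. We require
\begin{align}
\E\,uu^T&=\tfrac13I_3,\label{eq:second}\\
\E\,(u^TGu)\,uu^T&=\tfrac1{15}\big((\tr G)I_3+2G\big)
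\quad\text{for all symmetric }G\in\R^{3\times3}.\label{eq:fourth}
\end{align}
In other words, the second and fourth moments of $\nu$ are those of the
uniform distribution on the sphere.

Six axes are enough. Let $\varphi=(1+\sqrt5)/2$, and let $\nu$ be uniform on
the two vectors $(0,\pm1,\varphi)/\sqrt{1+\varphi^2}$ and their cyclic
shifts. These are the axes through the vertices of an icosahedron. Monomials
of degree two or four with an odd exponent have mean zero. By cyclic symmetry
$\E u_i^2=1/3$, and for $i\ne j$ we have
$\E u_i^2u_j^2=\varphi^2/(3(1+\varphi^2)^2)=1/15$. Hence
$\E u_i^4=1/3-2/15=1/5$, which proves \eqref{eq:second} and
\eqref{eq:fourth}. The uniform distribution on the three Pauli axes satisfies
\eqref{eq:second} but not \eqref{eq:fourth}.

\subsection{DC offset and noise}
\label{sec:dc}

Consider one qubit, whose reduced state is $(I+t\cdot\sigma)/2$ with
$|t|\le1$. Given the axis $u$, the outcome $s$ has probability
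$1/2+s(t\cdot u)/2$. The first term is the DC offset and the second is the
informative part. A Hermitian operator $A$ on this qubit and some further
qubits has a corresponding decomposition
\begin{equation}
A=I\otimes A_0+\sum_{j=1}^3\sigma_j\otimes A_j,
\label{eq:split}
\end{equation}
with $A_0,\ldots,A_3$ Hermitian. If there are no further qubits, these are
real numbers. For $x\in\R^3$ write $A_x=\sum_{j=1}^3x_jA_j$, and for
$1\le i,j\le3$ set
\begin{equation}
g_j=\tr(A_0A_j),\qquad G_{ij}=\tr(A_iA_j),\qquad
K=\tfrac15\big(3(\tr G)I_3+G\big).
\label{eq:gram}
\end{equation}
Thus $G\succeq0$ and $\|A\|_2^2=2(\|A_0\|_2^2+\tr G)$.

After seeing $(u,s)$, we replace $A$ by an operator on the remaining qubits:
\begin{equation}
A'=A_0+A_h+3(s-h\cdot u)A_u .
\label{eq:update}
\end{equation}
The vector $h\in\R^3$ is at our disposal. We subtract the offset $h\cdot u$
from the outcome and add back its mean contribution $A_h$. The standard
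estimator of \cite{HKP} corresponds to $h=0$. The effect of $h$ is described
exactly by the following lemma, proved in Appendix~\ref{app:variance}.

\begin{lemma}\label{lem:step}
Suppose that \eqref{eq:second} holds. Then, for every $h$,
\begin{equation}
\E_{u\sim\nu}\sum_{s=\pm1}\frac{I+s\,u\cdot\sigma}{2}\otimes A'=A.
\label{eq:unbiased}
\end{equation}
If, in addition, \eqref{eq:fourth} holds or $h=0$, then
\begin{equation}
\E\|A'\|_2^2=\|A_0\|_2^2+3\tr G+h^TKh+2\,t\cdot(g-Kh).
\label{eq:energy}
\end{equation}
\end{lemma}

The unknown state enters \eqref{eq:energy} only through the last term. When
$h=0$ this term is $2t\cdot g$, the interaction between the DC component
$A_0$ and the informative components $A_j$. It vanishes for all states at
once if $Kh=g$.

\subsection{Estimation approach}
\label{sec:estimator}

Given an observable $O$ on $k$ qubits and the data from one copy, start with
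$A=O$ and treat these $k$ qubits in any fixed order. For each qubit:
\begin{enumerate}
\item decompose $A$ as in \eqref{eq:split}, and compute $g,G,K$ from
\eqref{eq:gram};
\item set $h=K^{-1}g$ if $G\ne0$, and $h=0$ if $G=0$;
\item replace $A$ by the operator $A'$ in \eqref{eq:update}, using the axis
and outcome recorded for that qubit.
\end{enumerate}
After $k$ steps $A$ is a real number, which we denote by $f_O$. The second
step is well defined because $K$ is positive definite whenever $G\ne0$.

The procedure uses no knowledge of $\rho$, and all of its sequential choices
are made in classical post-processing. If $O$ is given by its Pauli
coefficients, a step with $j$ qubits remaining takes $O(4^j)$ arithmetic
operations. The total is $O(4^k)$ per copy, which is linear in the size of the
description of $O$. Unlike the standard estimator, $f_O$ is not linear in $O$.

\subsection{Summary of notation}

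The following symbols are used throughout:
\begin{itemize}
\item $n$, $N$: the number of qubits and the number of copies;
\item $M$, $k$, $B$: the number of observables, the size of their supports,
and the bound in \eqref{eq:class};
\item $\varepsilon$, $\delta$: the accuracy and the failure probability;
\item $\nu$: the distribution of each measurement axis;
\item $P_\rho$, $\E_\rho$: the law of the axes and outcomes for one copy of
$\rho$, and the corresponding expectation;
\item $f_O$: the estimator of Section~\ref{sec:estimator};
\item $f^0_O=\tr\big[O\bigotimes_i(I+3s_i\,u^{(i)}\cdot\sigma)/2\big]$: the
standard estimator, obtained by taking $h=0$ at every step.
\end{itemize}

\section{Bounds on the expected risk}
\label{sec:bounds}

Theorem~\ref{thm:variance} is a general bound on the second moment of $f_O$,
and hence on its mean squared error. Theorem~\ref{thm:copies} applies it to
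the class \eqref{eq:class} and gives a matching lower bound.
Theorem~\ref{thm:oracle} applies it to estimation of the state itself. In this
section $\nu$ satisfies \eqref{eq:second} and \eqref{eq:fourth}.

\subsection{A variance inequality for arbitrary observables}

\begin{thm}\label{thm:variance}
For every Hermitian operator $O$ on $k$ qubits and every state $\rho$,
\begin{equation}
\E_\rho f_O=\tr(O\rho)\qquad\text{and}\qquad
\E_\rho f_O^2\le\left(\frac32\right)^k\tr(O^2).
\label{eq:main}
\end{equation}
\end{thm}

\begin{remark}\label{rem:exact}
The constant in \eqref{eq:main} cannot be lowered for any $k$. For every
separable POVM on $k$ qubits there is an $O\ne0$ such that every unbiased
estimator of $\tr(O\rho)$ has variance at least $(3/2)^k\tr(O^2)$ at the
maximally mixed state. This is proved at the end of
Appendix~\ref{app:copies}.
\end{remark}

\begin{remark}
No assumption is made about entanglement. Conditioning on earlier outcomes may
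change the Bloch vector $t$ of the next qubit arbitrarily, but our choice of
$h$ removes $t$ from \eqref{eq:energy}.
\end{remark}

\subsection{Copy bounds for local observables and fidelities}

\begin{thm}\label{thm:copies}
Let $k,M\ge1$, $1\le B\le2^k$, $0<\varepsilon\le1/12$ and $0<\delta\le1/4$.
\begin{enumerate}
\item[(a)] For every $n\ge k$, the nonadaptive measurement of
Section~\ref{sec:problem}, followed by a median of means of the values
$f_{O_i}$, succeeds with
\[
N=\big\lceil8\log(M/\delta)\big\rceil\,
\big\lceil4(3/2)^kB/\varepsilon^2\big\rceil .
\]
\item[(b)] For $n\ge kM$, every successful nonadaptive, separable, oblivious
scheme has
\[
N\ge\frac{(3/2)^kB\log(M/\delta)}{288\,\varepsilon^2}.
\]
This holds even if the observables are promised to be projectors. When
$B\ge2^{k-1}$, it also holds for adaptive schemes.
\end{enumerate}
\end{thm}

\noindent The proof is in Appendix~\ref{app:copies}. Three cases deserve to be
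stated separately.

\noindent 1) For $B=2^k$, the class \eqref{eq:class} contains every $k$-qubit
observable of norm at most one. The optimal number of copies, uniformly in
$n$, is
\[
\Theta\big(3^k\log(M/\delta)/\varepsilon^2\big),
\]
with or without adaptivity. Arbitrary local observables are therefore no
harder to predict than Pauli strings. This closes the gap in \cite{HKP}.

\noindent 2) For $k=n$ and $B=M=1$, the projectors in question are pure states
$|\psi\rangle\langle\psi|$. The optimal number of copies for nonadaptive
oblivious estimation of the fidelity $\langle\psi|\rho|\psi\rangle$ is
\[
\Theta\big((3/2)^n\log(1/\delta)/\varepsilon^2\big).
\]
By part (a), one record serves $M$ targets if $\log(1/\delta)$ is replaced by
$\log(M/\delta)$.

\noindent 3) For $k=n$ and general $B$, random $n$-qubit Clifford measurements
use $O(B\log(M/\delta)/\varepsilon^2)$ copies \cite{HKP}. Giving up all
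entangling gates multiplies this bound by $(3/2)^n$. By part (b) with $M=1$,
that factor is unavoidable for nonadaptive schemes at every value of $B$.

\subsection{An oracle inequality for the state}

Theorem~\ref{thm:variance} also supplies the lower isometry needed for the
penalized-likelihood argument of \cite{RWHM}. Let $p_\rho$ be the density of
$P_\rho$, and write
$H^2(\rho,\tau)=\int(\sqrt{p_\rho}-\sqrt{p_\tau})^2$. Let $\Gamma$ be a finite
set of states with a penalty satisfying the Kraft inequality
$\sum_{\tau\in\Gamma}e^{-\pen(\tau)}\le1$. Given the records
$y_1,\ldots,y_N$, let $\widehat\rho$ minimize
\[
-\sum_{a=1}^N\log p_\tau(y_a)+2\pen(\tau)
\]
over $\tau\in\Gamma$. For a set $S$ of qubits, $\rho_S$ denotes the reduced
state.

\begin{thm}\label{thm:oracle}
For all states $\rho,\tau$ and every set $S$ of qubits,
\begin{equation}
\|\rho_S-\tau_S\|_2^2\le4(3/2)^{|S|}H^2(\rho,\tau).
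\label{eq:isometry}
\end{equation}
Consequently, for every $\rho$,
\begin{equation}
\E\max_S\,(2/3)^{|S|}\|\widehat\rho_S-\rho_S\|_2^2
\le4\min_{\tau\in\Gamma}
\left[\KL(P_\rho\|P_\tau)+\frac{2\pen(\tau)}{N}\right].
\label{eq:oracle}
\end{equation}
\end{thm}

\begin{remark}
The closest earlier inequality is due to Lancien and Winter \cite{LW}. For
products of $4$-design POVMs in arbitrary local dimensions, they bound the
$L_1$ distance between the outcome laws from below by
$18^{-n/2}\|\rho-\tau\|_2$. Inequality \eqref{eq:isometry} concerns qubits and
the Hellinger distance, which is the quantity controlled by likelihood methods.
\end{remark}

\section{Comparison with the standard estimator}
\label{sec:comparison}

Our scheme changes both the axes and the estimator of \cite{HKP}. The next
theorem shows that both changes are needed for \eqref{eq:main}. It also
improves the known guarantee for the unmodified scheme.

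\begin{thm}\label{thm:standard}
Let $\nu$ satisfy \eqref{eq:second}.
\begin{enumerate}
\item[(a)] For every Hermitian $O$ on $k$ qubits and every $\rho$,
\[
\E_\rho(f_O^0)^2\le(1+1/\sqrt2)^k\tr(O^2).
\]
\item[(b)] If $\nu$ is uniform on the three Pauli axes, there are an
observable $O$ with $\tr(O^2)=2^k$ and a state $\rho$ for which every unbiased
estimator has second moment at least $(2+\sqrt2)^k$ and variance at least
$(2+\sqrt2)^k-2^k$.
\item[(c)] For every even $k$, there are an observable $O$ with
$\|O\|_\infty\le1$ and a state $\rho$ such that
$\E_\rho(f^0_O)^2\ge\frac12(9.1)^{k/2}$.
\item[(d)] For every $k$, there are a rank-one projector $O$ and a state
$\rho$ such that $\E_\rho(f^0_O)^2\ge\frac14(13/8)^k$.
\end{enumerate}
\end{thm}

By (a) and (b), the optimal constant for uniformly random Pauli measurements
is exactly $(1+1/\sqrt2)^k$, compared with $(3/2)^k$ for six axes. By (c) and
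(d), the standard estimator loses an exponential factor even on bounded
observables and on fidelities. The table lists the base $c$ in the worst-case
growth $c^k$ of the variance.

\begin{center}
\begin{tabular}{lccc}
\hline
Observables & Bound of \cite{HKP,Elben} & Standard estimator &
Proposed estimator\\
\hline
$\|O\|_\infty\le1$ & $4$ & between $3.016$ and $3.415$ & $3$\\
rank-one projectors & $2$ & between $1.625$ and $1.708$ & $3/2$\\
$\|O\|_2\le1$ & $2$ & $1+1/\sqrt2$ & $3/2$\\
\hline
\end{tabular}
\end{center}

\section{Conclusions}

We have determined the worst-case cost of classical shadows built from
nonadaptive single-qubit measurements. The optimal variance is
$(3/2)^k\tr(O^2)$, and the optimal number of copies is known up to an absolute
constant in all five parameters $k,B,M,\varepsilon,\delta$. Once the
interaction between the DC and informative components is cancelled, the
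variance bound for the maximally mixed state holds for every state.

Two questions are not answered here. Theorem~\ref{thm:standard}(b) concerns the
Hilbert--Schmidt norm, so some other estimator might still reach $3^k$ for
bounded observables, or $(3/2)^n$ for fidelities, from Pauli data. Also, our
lower bound for fidelities does not cover measurements that depend on the
target or adapt across copies. In those settings we prove only the upper bound.

\appendices

\section{Proofs of Lemma~\ref{lem:step} and Theorem~\ref{thm:variance}}
\label{app:variance}

\subsection{Proof of Lemma~\ref{lem:step}}

Write $\langle X,Y\rangle=\tr(XY)$ for Hermitian $X,Y$. For $x\in\R^3$ define
the random operator
\[
D_x=A_x-3(x\cdot u)A_u .
\]
By \eqref{eq:second}, $\E D_x=0$. The update \eqref{eq:update} reads
$A'=A_0+D_h+3sA_u$. Summing over $s$, the left side of \eqref{eq:unbiased}
equals
\[
\E\big[I\otimes(A_0+D_h)+3(u\cdot\sigma)\otimes A_u\big]
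=I\otimes A_0+\sum_{j=1}^3\sigma_j\otimes A_j=A .
\]

Next, $s^2=1$ and $\E[s\mid u]=t\cdot u$. Since $3(t\cdot u)A_u=A_t-D_t$ and
$\|A_u\|_2^2=u^TGu$,
\begin{align*}
\E\|A'\|_2^2
&=\E\|A_0+D_h\|_2^2+9\,\E\|A_u\|_2^2
+2\,\E\langle A_0+D_h,\,A_t-D_t\rangle\\
&=\|A_0\|_2^2+\E\|D_h\|_2^2+3\tr G+2\,t\cdot g
-2\,\E\langle D_h,D_t\rangle .
\end{align*}
For $h=0$ this is \eqref{eq:energy}. If \eqref{eq:fourth} holds, then for all
$x,z\in\R^3$,
\begin{align*}
\E\langle D_x,D_z\rangle
&=9\,\E\big[(x\cdot u)(z\cdot u)\,u^TGu\big]-x^TGz\\
&=x^T\Big[\tfrac35\big((\tr G)I_3+2G\big)-G\Big]z=x^TKz,
\end{align*}
which gives \eqref{eq:energy} for every $h$.

\subsection{Proof of Theorem~\ref{thm:variance}}

We first bound a single step. Our choice of $h$ satisfies $Kh=g$; this includes
the case $G=0$, where $g=0$. Since $G\succeq0$, we have
$(\tr G)I_3\succeq G$, and so $K\succeq\frac45G$. By Cauchy--Schwarz,
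\[
h^TKh=h\cdot g=\langle A_0,A_h\rangle
\le\|A_0\|_2\,(h^TGh)^{1/2}
\le\|A_0\|_2\,\big(\tfrac54h^TKh\big)^{1/2}.
\]
Hence $h^TKh\le\frac54\|A_0\|_2^2$. Substituting in \eqref{eq:energy}, we find
that for every Bloch vector $t$,
\begin{equation}
\E\|A'\|_2^2\le\tfrac94\|A_0\|_2^2+3\tr G
\le3\big(\|A_0\|_2^2+\tr G\big)=\tfrac32\|A\|_2^2 .
\label{eq:onestep}
\end{equation}

We now use induction on $k$. We may replace $\rho$ by its reduced state on the
$k$ qubits of $O$. For $k=0$, $O$ is a number and $f_O=O$, so \eqref{eq:main}
holds. For $k\ge1$, let $(u,s)$ be the data of the first qubit, $O'$ the
updated operator, and $\rho'$ the conditional state of the other qubits. Given
$(u,s)$, the remaining data have law $P_{\rho'}$, and $f_O=f_{O'}$ by
construction. The induction hypothesis and \eqref{eq:unbiased} give
\[
\E_\rho f_O=\E\tr(O'\rho')
=\E_{u\sim\nu}\sum_{s=\pm1}
\tr\left[\rho\left(\frac{I+s\,u\cdot\sigma}{2}\otimes O'\right)\right]
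=\tr(O\rho).
\]
The induction hypothesis and \eqref{eq:onestep} give
\[
\E_\rho f_O^2\le(3/2)^{k-1}\,\E\|O'\|_2^2\le(3/2)^k\|O\|_2^2 .
\]

\section{Proof of Theorem~\ref{thm:copies}}
\label{app:copies}

\subsection{Upper bound}

Split the copies into $L=\lceil8\log(M/\delta)\rceil$ groups of size
$\lceil4(3/2)^kB/\varepsilon^2\rceil$. By Theorem~\ref{thm:variance} and
Chebyshev's inequality, the mean of $f_{O_i}$ over a group differs from
$\tr(O_i\rho)$ by more than $\varepsilon$ with probability at most $1/4$. By
Hoeffding's inequality, this happens for at least half of the groups with
probability at most $e^{-L/8}\le\delta/M$. Otherwise the median of the group
means is within $\varepsilon$. A union bound over $i$ proves (a).

\subsection{Lower bound}

Refining a POVM loses no information. We may therefore assume that every
element has the form $w_y|v_y\rangle\langle v_y|$, where $w_y\ge0$ and $v_y$ is
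a product of single-qubit unit vectors. We write sums over $y$, to be read as
integrals for continuous outcomes.

\emph{Construction.} Let $2^\ell$ be the largest power of two not exceeding
$\min(B,2^{k-1})$. Put $m=k-\ell\ge1$ and $R=2^{\ell+1}$, so that $R\ge B$.
Define
\[
T=\sigma_3^{\otimes\ell}\otimes
\big(|0^m\rangle\langle1^m|+|1^m\rangle\langle0^m|\big).
\]
The eigenvalues $1$ and $-1$ of $T$ each have multiplicity $R/2$, and all other
eigenvalues are zero. Let $U$ be a tensor product of $k$ independent Haar-random
single-qubit unitaries. For every product unit vector $v$,
\begin{equation}
\E_U\langle v|UTU^\dagger|v\rangle^2=3^{-\ell}\cdot2\cdot6^{-m}=R/6^k .
\label{eq:average}
\end{equation}
Indeed, $U^\dagger v$ is a product of independent uniformly random unit vectors
$(a_i,b_i)\in\mathbb{C}^2$, for which $|a_i|^2$ is uniform on $[0,1]$. Each
factor $\sigma_3$ contributes $\E(|a_i|^2-|b_i|^2)^2=1/3$. The last $m$ qubits
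contribute $\E(z+\bar z)^2$, where $z=\prod_i\bar a_ib_i$ satisfies $\E z^2=0$
and $\E|z|^2=6^{-m}$.

Choose $M$ disjoint blocks of $k$ qubits and independent copies
$U_1,\ldots,U_M$ of $U$. On block $i$ set $T_i=U_iTU_i^\dagger$ and
\[
O_i=\frac{T_i^2+T_i}{2},\qquad
\tau_i=\frac{I}{2^{k+1}}+\frac{T_i^2}{2R},\qquad
\Delta_i=\frac{6\varepsilon}{R}\,T_i .
\]
Then $O_i$ is a projector of rank $2^\ell\le B$, and
$\tr(O_i\Delta_i)=3\varepsilon$. Since $6\varepsilon\le1/2$, both $\tau_i$ and
$\tau_i+\Delta_i$ are states, and the latter has the flat background
\begin{equation}
\tau_i+\Delta_i\succeq2^{-k-1}I .
\label{eq:floor}
\end{equation}
Let $\rho_0=\bigotimes_i(\tau_i+\Delta_i)$, with any qubits outside the blocks
maximally mixed. For $1\le j\le M$, obtain $\rho_j$ from $\rho_0$ by replacing
its $j$th factor with $\tau_j$. For fixed $U_1,\ldots,U_M$, let $Q_j$ be the
law under $\rho_j$ of the full transcript, including the random seed.

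\emph{Information required.} Let $F_j$ be the event that $j$ is the only index
$i$ whose estimate is below $\tr(O_i\tau_i)+3\varepsilon/2$. These events are
disjoint. Success implies $Q_j(F_j)\ge1-\delta$ and
$\sum_jQ_0(F_j)\le\delta$. Data processing for the indicator of $F_j$ gives
\[
\KL(Q_j\|Q_0)\ge(1-\delta)\log\frac1{Q_0(F_j)}-\log2 .
\]
By Jensen's inequality and $\delta\le1/4$, for every choice of the unitaries,
\begin{equation}
\frac1M\sum_{j=1}^M\KL(Q_j\|Q_0)
\ge\frac34\log\frac M\delta-\log2\ge\frac14\log\frac M\delta .
\label{eq:needed}
\end{equation}

\emph{Information available.} Fix $j$ and one POVM, and let $q_j,q_0$ be its
outcome laws under $\rho_j,\rho_0$. Let $v_{y,j}$ be the factor of $v_y$ on
block $j$. Let $\pi$ be the outcome law when the $j$th factor of $\rho_0$ is
replaced by $I/2^k$. Then $\pi$ does not depend on $U_j$, and
\[
q_0(y)-q_j(y)=2^k\pi(y)\langle v_{y,j}|\Delta_j|v_{y,j}\rangle,
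\qquad q_0(y)\ge\pi(y)/2,
\]
where the inequality follows from \eqref{eq:floor}. Bounding the divergence by
the $\chi^2$ divergence, we obtain
\[
\KL(q_j\|q_0)\le\sum_y\frac{(q_j(y)-q_0(y))^2}{q_0(y)}
\le2\cdot4^k\sum_y\pi(y)\langle v_{y,j}|\Delta_j|v_{y,j}\rangle^2 .
\]
By \eqref{eq:average},
\begin{equation}
\E_{U_j}\KL(q_j\|q_0)
\le2\cdot4^k\cdot\frac{36\varepsilon^2}{R^2}\cdot\frac{R}{6^k}
\le\frac{72\,\varepsilon^2}{B}\left(\frac23\right)^k .
\label{eq:available}
\end{equation}

By the chain rule, $\KL(Q_j\|Q_0)$ is the sum over the $N$ copies of the
$Q_j$-expectation of $\KL(q_j\|q_0)$, evaluated at the POVM used on that copy.
In both cases of the theorem, the law of this POVM under $Q_j$ does not depend
on $U_j$. For a nonadaptive scheme this is immediate. If $B\ge2^{k-1}$, then
$m=1$, $T_j^2=I$ and $\tau_j=I/2^k$, so $\rho_j$ does not depend on $U_j$, and
neither does the transcript of an oblivious scheme. We may therefore average
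over $U_j$ first and apply \eqref{eq:available} to each copy. Comparison with
\eqref{eq:needed} gives
\[
N\cdot\frac{72\,\varepsilon^2}{B}\left(\frac23\right)^k
\ge\frac14\log\frac M\delta ,
\]
which is (b).

\subsection{Proof of Remark~\ref{rem:exact}}

Take $\ell=k-1$ above, and let $\pi$ be the outcome law of the refined POVM at
$I/2^k$. By \eqref{eq:average}, some $O=UTU^\dagger$ satisfies
$\E_\pi\langle v_y|O|v_y\rangle^2\le3^{-k}$. It has $\tr O=0$ and
$\tr(O^2)=2^k$. An estimator $f$ that is unbiased for all states satisfies
$\sum_yf(y)w_y|v_y\rangle\langle v_y|=O$. Taking traces against $I/2^k$ and
$O/2^k$ gives $\E_\pi f=0$ and $\E_\pi[f\,\langle v_y|O|v_y\rangle]=1$. By
Cauchy--Schwarz, the variance of $f$ is at least $3^k=(3/2)^k\tr(O^2)$.

\section{Proof of Theorem~\ref{thm:oracle}}

Apply Theorem~\ref{thm:variance} to $O=\rho_S-\tau_S$. The same function $f_O$
is unbiased under both states, so
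\begin{align*}
\|O\|_2^2=\int f_O\,(p_\rho-p_\tau)
&\le H(\rho,\tau)
\left(\int f_O^2\big(\sqrt{p_\rho}+\sqrt{p_\tau}\big)^2\right)^{1/2}\\
&\le H(\rho,\tau)\big(2\E_\rho f_O^2+2\E_\tau f_O^2\big)^{1/2}
\le2(3/2)^{|S|/2}H(\rho,\tau)\|O\|_2 .
\end{align*}
This proves \eqref{eq:isometry}.

We next use the following inequality of Li and Barron \cite{LB}; a proof is also
given in \cite[Appendix~D]{RWHM}. Let $Y$ have density $q$, and let $\widehat q$
minimize $-\log q'(Y)+2\pen(q')$ over a finite family of densities whose penalty
satisfies the Kraft inequality. Then
\[
2\,\E\log\frac1{\int\sqrt{q\,\widehat q}}
\le\min_{q'}\big[\KL(q\|q')+2\pen(q')\big].
\]
Apply this to the laws of $N$ independent records. The affinity of these laws
is $(1-H^2/2)^N$, and $-2\log(1-H^2/2)\ge H^2$. Hence
\[
N\,\E H^2(\rho,\widehat\rho)
\le\min_{\tau\in\Gamma}\big[N\KL(P_\rho\|P_\tau)+2\pen(\tau)\big].
\]
Since \eqref{eq:isometry} holds for all $S$ simultaneously, \eqref{eq:oracle}
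follows.

\section{Proof of Theorem~\ref{thm:standard}}

\emph{Part (a).} Set $h=0$ in \eqref{eq:energy}, and write $a=\|A_0\|_2$ and
$b=\sqrt{\tr G}$. Since $|t|\le1$ and $|g|\le ab$,
\[
\E\|A'\|_2^2\le a^2+2ab+3b^2\le(2+\sqrt2)(a^2+b^2)
=(1+1/\sqrt2)\|A\|_2^2 .
\]
Here $2+\sqrt2$ is the largest eigenvalue of
$\left(\begin{smallmatrix}1&1\\1&3\end{smallmatrix}\right)$. The induction in
Appendix~\ref{app:variance} now gives the claim.

\emph{Part (b).} Let $(\alpha,\beta)$ be a real unit eigenvector for that
eigenvalue, let $e=(1,1,1)/\sqrt3$, and take
\[
O=(\alpha I+\beta\,e\cdot\sigma)^{\otimes k},\qquad
\rho=\big((I+e\cdot\sigma)/2\big)^{\otimes k}.
\]
Then $\tr(O^2)=2^k$. On one qubit, the POVM element for a Pauli axis $u$ and an
outcome $s$ is $E_{u,s}=(I+s\,u\cdot\sigma)/6$. Its probability is
$(1+s/\sqrt3)/6$, and the standard estimator takes the value
$\alpha+\sqrt3\beta s$. Therefore
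\[
\E_\rho(f_O^0)^2=(\alpha^2+2\alpha\beta+3\beta^2)^k=(2+\sqrt2)^k .
\]
The product of that probability and that value has the form $c+c's$, with
$c,c'$ independent of $u$. It equals $\tr(WE_{u,s})$ for
$W=3cI+3\sqrt3\,c'\,e\cdot\sigma$. Writing $E_y$ for the $k$-qubit POVM
elements, we thus have $P_\rho(y)f^0_O(y)=\tr(W^{\otimes k}E_y)$. If $f$ is
unbiased for all states, then $\sum_y(f(y)-f^0_O(y))E_y=0$. Taking the trace
against $W^{\otimes k}$ gives $\E_\rho[(f-f_O^0)f_O^0]=0$, and hence
$\E_\rho f^2\ge\E_\rho(f^0_O)^2$. The squared mean is
$(\alpha+\beta)^{2k}\le2^k$, which gives the bound on the variance.

\emph{Part (c).} Extend $f^0_A$ complex-linearly to all operators $A$. Let $V$
be a two-qubit unitary that is diagonal in the Bell basis, with eigenvalues
$1,-1,e^{i\theta},e^{-i\theta}$ and $\cos\theta=1/5$. Then
\[
V=\tfrac1{10}I+\sum_{j=1}^3c_j\,\sigma_j\otimes\sigma_j,\qquad
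\sum_j|c_j|^2=\tfrac{99}{100},
\]
and $f^0_V=\frac1{10}+9ss'\sum_jc_ju_ju_j'$, where $(u,s)$ and $(u',s')$ are the
data of the two qubits. In the Bell state with eigenvalue $1$ we have
$\E f^0_V=1$. By \eqref{eq:second},
\[
\E|f_V^0|^2=\tfrac1{100}+2\cdot\tfrac1{10}\cdot\tfrac9{10}
+9\cdot\tfrac{99}{100}=9.1 .
\]
Let $\rho$ consist of $k/2$ copies of this Bell state, and write
$V^{\otimes k/2}=X+iY$ with $X,Y$ Hermitian. Both have norm at most one, and
$\E_\rho(f^0_X)^2+\E_\rho(f^0_Y)^2=(9.1)^{k/2}$. One of them is the required
observable.

\emph{Part (d).} Let $a=(\sqrt3/2,1/2)^T$ and $b=(\sqrt3/2,-1/2)^T$. On one
qubit,
\[
f^0_{|b\rangle\langle a|}
=\frac14+\frac{3s}{2}\Big(u_3+\frac{i\sqrt3}{2}u_2\Big).
\]
In the state $|0\rangle$ we have $\E[s\mid u]=u_3$, so the mean squared modulus
is $\frac1{16}+\frac14+\frac{21}{16}=\frac{13}8$. Take
$\rho=|0^k\rangle\langle0^k|$ and $A=(|b\rangle\langle a|)^{\otimes k}$, so that
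$\E_\rho|f^0_A|^2=(13/8)^k$. With $w_j=b^{\otimes k}+i^ja^{\otimes k}$,
polarization gives
\[
A=\frac14\sum_{j=0}^3i^j|w_j\rangle\langle w_j|,\qquad
\frac14\sum_{j=0}^3\|w_j\|^2=2 .
\]
By the triangle inequality in $L^2(P_\rho)$, the projector $O$ onto one of the
vectors $w_j$ satisfies $\E_\rho(f^0_O)^2\ge\frac14(13/8)^k$.

\end{document}
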